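\documentclass[11pt,envcountsame,envcountsect]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{xspace}

\spnewtheorem{goodsit}{Good Situation}{\bfseries}{\itshape}
\spnewtheorem{clm}[theorem]{Claim}{\bfseries}{\itshape}
\newcommand\binstretch{{\sc Online Bin Stretching}\xspace}
\newcommand\alg{\textsc{Frugal}\xspace}
\newcommand\gs[1]{GS\ref{gs:#1}}
\newcommand\st[3]{\langle #1 \mid #2,\, #3\rangle}
\long\def\algobox#1{\medskip\noindent\fbox{\parbox[c]{0.96\textwidth}{#1}}\medskip}
\begin{document}

\title{Online Bin Stretching with Three Bins: Below 11/8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \binstretch, items that are known to fit into $m$ unit bins arrive one at a
time. They must be assigned to $m$ bins so that the largest load, called the
stretching factor, is as small as possible.

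We give a deterministic algorithm for three bins with stretching factor
$48/35<1.3715$. The best previous bound, $11/8=1.375$, dates from 2014, and the
best known lower bound is $56/41>1.3658$. The analysis does not use a computer.
\end{abstract}

\section{Introduction}

\binstretch asks how much an online packing algorithm gains from knowing the
optimum in advance. The algorithm is promised that the whole input can be packed
into $m$ bins of capacity $1$. It sees the items one by one and has to place each
of them at once into one of its own $m$ bins, whose capacity is enlarged to
$R\ge1$. The question is how small the stretching factor $R$ can be. In scheduling
terms, this is online makespan minimization on $m$ identical machines with known
optimal makespan. The answer is unknown for every $m\ge 3$.

\smallskip\noindent
{\bf History.}
For two bins the optimal factor is $4/3$, by Kellerer et al.~\cite{KKST}. Azar and
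Regev~\cite{AR} formulated the general problem. For three bins, their results give
a lower bound of $4/3$ and an upper bound of $1.4$. In 2014, B\"ohm, Sgall, van
Stee and Vesel\'y~\cite{BSSV3} reduced the upper bound to $11/8$.

The lower bound for three bins has been raised by computer search: to $19/14$ by
Gabay, Brauner and Kotov~\cite{GBK}, to $45/33$ in~\cite{BSSV3}, and to
$112/82=56/41$ by B\"ohm and Simon~\cite{BS}. Lieskovsk\'y~\cite{L} adapted
computer search to the design of algorithms. This gave better algorithms for four,
five and six bins, but only the factor $65/47>11/8$ for three. To our knowledge,
$11/8$ has remained the best upper bound for three bins; see the overviews
in~\cite{BLSSS,LCB}.

\smallskip\noindent
{\bf Our contributions.}
In Section~\ref{sec:alg} we give an algorithm for three bins with stretching factor
$48/35\approx1.37143$. This removes about $39\%$ of the gap between $56/41$ and
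$11/8$. We do not determine the optimal factor, and we do not improve the lower
bound.

We work in the framework of \emph{good situations} from~\cite{BSSV3}. From that
paper we also take the elementary good situations, and the idea of excluding three
big future items by examining the offline packing of the items already seen. The
main new ingredients are two ranges of small loads such that reaching either of
them with a single bin suffices, provided that one bin is empty and the remaining
one is lightly loaded (Good Situations~\ref{gs:mid} and~\ref{gs:small}). To prove
this, we develop new good situations for packings with at most one highly loaded
bin.

\smallskip\noindent
{\bf Related work.}
The factor $3/2$ is achievable for every number of bins~\cite{BSSV15}, and
$139/93$ is achievable when the number of bins is large enough~\cite{BLSSS}. Lower
bounds for six to eight bins appear in~\cite{LRCB}. Lhomme, Catusse and
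Brauner~\cite{LCB} proved that the computer searches for lower and upper bounds
both converge to the optimal factor as the discretization is refined. Their error
bounds are too weak to give new information at the granularities computed so far.

\smallskip\noindent
{\bf Definitions and notation.}
We scale all sizes by $35$ and identify an item with its size. The problem we solve
is the following.

\noindent
{\bf Input:} a finite sequence of items with sizes in $[0,35]$, revealed online,
that has a packing into three bins of capacity $35$. We call these the
\emph{offline bins}.

\noindent
{\bf Output:} an irrevocable assignment of each item, on its arrival, to one of
three bins $A,B,C$ of capacity $48$.

\smallskip
The loads of $A,B,C$ are denoted by $a,b,c$. When we discuss where to pack the
current item, these are the loads before it is packed. The names of the bins carry
no meaning and we permute them freely. A bin is \emph{low} if its load is less than
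$9$, and \emph{high} if its load is more than $13$. An item is \emph{heavy} if it
is larger than $4$, and \emph{large} if it is larger than $13$. Note that every
item fits into a bin of load at most $13$, and that the total size of the input is
at most $105$.

\section{Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
\binstretch on three bins has a deterministic online algorithm with stretching
factor $48/35$.
\end{theorem}

There are two basic ways to lose. If tiny items bring two bins to load $14$, then
two items of size $35$ cannot be packed. If tiny items bring one bin to load $24$,
then three items of size $25$ cannot be packed. So both the creation of a high bin
and its subsequent growth need care.

Suppose that one bin is empty, two are low, and an item arrives that would make
either of the two high. We show that this is harmless if one of the two loads is
at least $5$, except possibly when they are nearly equal and exceed $6.6$. In the
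exceptional case we can still succeed if the packed items include enough heavy
ones. Our algorithm therefore aims for a load in $[1.84,4]$ or $[5,6.6]$, from
where the exception can be avoided. An input that prevents this has to contain a
heavy item, and we use the heavy items in the rest of the analysis.

\subsection{Good situations}\label{sec:gs}

A packing of an initial part of the input is a \emph{good situation} (GS) if some
online algorithm completes it for every valid continuation of the input. Each
statement labelled Good Situation asserts that the packings it describes have this
property. We say that \emph{we are done} if some online algorithm packs the current
item and every valid continuation.

\gs{two}--\gs{diff} are rescaled forms of Good Situations 1, 2, 3 and 6
of~\cite{BSSV3}, and \gs{sum} strengthens their Good Situation~4. We include all
proofs.

\begin{goodsit}\label{gs:two}
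$a+b\ge57$.
\end{goodsit}
\begin{proof}
The items outside $A$ and $B$ have total size at most $48$, so they all fit into
$C$. \qed
\end{proof}

\begin{goodsit}\label{gs:window}
$a\in[9,13]$.
\end{goodsit}
\begin{proof}
Use $B$ until an item does not fit there, and pack that item into $A$. The two bins
now hold more than $48+9$, which is \gs{two}. \qed
\end{proof}

\begin{goodsit}\label{gs:full}
$a\ge33$ and $c\le13$.
\end{goodsit}
\begin{proof}
Use $B$ until an item $y$ does not fit there. If $b\ge24$, we have \gs{two}.
Otherwise $y>24$, and packing $y$ into $C$ gives \gs{two}. \qed
\end{proof}

\begin{lemma}\label{lem:twoitems}
Let $a\ge b\ge9$ and $c\le13$. There is an online algorithm that completes the
packing unless the rest of the input contains two items $y_1,y_2>48-b$ with
$y_1+y_2>48-c$.
\end{lemma}
\begin{proof}
By \gs{two} we may assume $b<28.5$. Pack into $A$ every item that fits there. An
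item that does not fit into $A$, but fits into another bin of load at least $9$,
yields \gs{two}. So we may assume that the first item $y_1$ not fitting into $A$
satisfies $y_1>48-b>9$. Pack it into $C$. The second such item $y_2$ either yields
\gs{two} or fits into neither $B$ nor $C$. \qed
\end{proof}

\begin{goodsit}\label{gs:diff}
$a,b\ge9$, $c\le13$ and $|a-b|\ge9-c$.
\end{goodsit}
\begin{proof}
Let $a\ge b$. The two items of Lemma~\ref{lem:twoitems} would bring the total size
above $a+b+c+96-2b\ge105$. \qed
\end{proof}

\begin{lemma}\label{lem:threeitems}
Let $b,c\le13$, suppose that the current item $y$ does not fit into $A$, and put
$\rho=35-y$. We are done unless the items packed before $y$ can be partitioned into
three sets, of sizes $\rho_0\le\rho$, $\rho_1$ and $\rho_2$, where
\[
\rho,\rho_1,\rho_2<a-13,\qquad \rho+\max(\rho_1,\rho_2)<22+c,\qquad
\rho_1+\rho_2<22+b.
\]
The same holds with $b$ and $c$ exchanged.
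\end{lemma}
\begin{proof}
We have $a>13$. By \gs{full} we may assume $a<33$, so $y>15$. Pack $y$ into $C$
and apply Lemma~\ref{lem:twoitems} with $B$ as the third bin. If this fails, there
are items $y_1,y_2>48-\min(a,c+y)$ with $y_1+y_2>48-b$. Any two of $y,y_1,y_2$ have
total size more than $35$, so the three lie in different offline bins. Partition
the earlier items according to these bins. Then $\rho_0\le\rho$ and
$\rho_i\le35-y_i$ for $i=1,2$, which gives the inequalities. \qed
\end{proof}

\begin{definition}
The bin $A$ is \emph{safe} if the items packed so far, in all three bins, cannot be
partitioned into three sets each of size less than $a-13$.
\end{definition}

If $b,c\le13$, the bin $A$ is safe, and the current item does not fit into $A$,
then we are done by Lemma~\ref{lem:threeitems}. Adding items to $B$ or $C$ keeps
$A$ safe. There are two simple sufficient conditions. First, $A$ is safe if some
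packed item has size at least $a-13$. Second, $A$ is safe if
$a+b+c\ge3(a-13)$, that is, if
\[
a\le q,\qquad\text{where } q=19.5+\tfrac12(b+c).
\]
This is the threshold $q$ of~\cite{BSSV3} in our scale.

\begin{goodsit}\label{gs:sum}
$b,c\le13$ and $a+b\ge44+c-\mu$, where $\mu$ is the maximum of $11+\frac12c$ and
the size of the largest packed item. In particular, $b,c\le13$ and
$a+b\ge33+\frac12c$ suffice.
\end{goodsit}
\begin{proof}
Keep $\mu$ fixed, and use $A$ until an item $y$ does not fit there. Let
$\rho=35-y$.

If $\rho\le22+c-\mu$, apply Lemma~\ref{lem:threeitems} with $b$ and $c$ exchanged.
A partition as in the lemma would give $a+b+c<\rho+22+c\le44+2c-\mu$, contrary to
the assumption.

If $\rho>22+c-\mu$, apply the lemma as stated. A partition would satisfy
$\rho_1,\rho_2<22+c-\rho<\mu$. Also $\rho\ge\mu$: this is immediate if
$\mu=11+\frac12c$, and otherwise the item of size $\mu$ must lie in the first set.
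Hence $a+b+c<\rho+2(22+c-\rho)\le44+2c-\mu$, the same contradiction. \qed
\end{proof}

\noindent
{\bf Conventions.}
From now on, whenever the current item can bring the load of some bin into
$[9,13]$, we pack it there and finish by \gs{window}. We therefore assume, usually
without comment, that \emph{an item added to a low bin either leaves it low or
makes it high}. In particular, while some bin is empty, every item is either
smaller than $9$ or large.

To \emph{fill} a low bin $B$ means to pack the arriving items into $B$ as long as
it stays low. Unless the input ends, this stops with $B$ low and a current item
$y>13-b>4$. Whenever we fill a bin, the hypotheses in force remain true as its
load grows.

\subsection{Good situations with one high bin}\label{sec:onehigh}

Throughout this subsection, $A$ is high and $B,C$ are low. We do not assume that
$b\ge c$. Later we write $\st{a}{b}{c}$ for such a packing, to show which bin plays
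which role. We often use the condition
\begin{equation}\label{eq:L}
a\le\tfrac{21}{4}+\tfrac34(b+c).
\end{equation}

\begin{lemma}\label{lem:key}
Let $y$ be the current item.
\begin{compactenum}[\rm(i)]
\item If $c+y>13$, we are done unless $a+b-c-9<y<a-b-c+9$.
\item If $c+y>13$, $A$ is safe and $a+b\ge21+\frac34c$, we are done.
\item If \eqref{eq:L} holds, we are done unless $a+y<2a-b-c+9\le q$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Outside this range, packing $y$ into $C$ gives \gs{diff}.

(ii) If $y$ does not fit into $A$, we are done because $A$ is safe. Otherwise pack
it there. By (i) we may assume $a+y+b>2(a+b)-c-9\ge33+\frac12c$, which is \gs{sum}.

(iii) We may assume $y<a-b-c+9$. This follows from (i) if $c+y>13$, and from $a>b$
if $c+y<9$. The inequality $2a-b-c+9\le q$ is equivalent to \eqref{eq:L}. \qed
\end{proof}

\begin{goodsit}\label{gs:U}
$A$ is high and safe, $B$ and $C$ are low, and one of the following holds:
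\begin{compactenum}[\rm(i)]
\item $a+\frac14\max(b,c)\ge21$;
\item $a+b\ge21+\frac34c$ and $b+c\ge11.5$;
\item $a+b\ge24$, $c\le4$, and some packed item has size at least $a-4-c$.
\end{compactenum}
\end{goodsit}
\begin{proof}
(i) Pack items into $B$ or $C$ as long as both can be kept low. When this is
impossible, name them so that $b\ge c$. Then $a+b\ge21+\frac34b\ge21+\frac34c$, and
Lemma~\ref{lem:key}(ii) applies.

In (ii) and (iii), fill $B$ and let $y$ be the current item. In both cases
$a+b\ge21+\frac34c$, so by Lemma~\ref{lem:key}(ii) we may assume $13-b<y<9-c$.

(ii) If $a+y\le q$, pack $y$ into $A$. The hypotheses still hold, and we repeat.
Otherwise $a>q-9+c$, so $a+b>10.5+\frac32(b+c)\ge27.75$. As $b<9$, condition (i)
already holds.

(iii) Some packed item has size at least $a+y-13$. Thus $y$ fits into $A$, and $A$
is safe after receiving it. Moreover $a+y+\frac14b>a+b+13-\frac74b>21$, so we reach
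(i). \qed
\end{proof}

\begin{goodsit}\label{gs:L}
$A$ is high, $B$ and $C$ are low, \eqref{eq:L} holds, $b+c\ge11.5$, and one of the
following holds:
\[
{\rm(i)}\ a+b\ge8+\tfrac74c;\qquad
{\rm(ii)}\ a+b\ge15+\tfrac78c;\qquad
{\rm(iii)}\ a\le\tfrac78(b+c)-\tfrac{15}{8}.
\]
\end{goodsit}
\begin{proof}
Fill $B$. We may assume that the current item $y$ satisfies the inequalities in
Lemma~\ref{lem:key}(iii), and also those in Lemma~\ref{lem:key}(i) if $c+y>13$.
Pack $y$ into $A$, which is then safe. Note that $a+y+b>26$.

Under (i) or (ii) we show $a+y+b\ge21+\frac34c$, which gives \gs{U}(ii). If
$c+y<9$, this holds because $c<5$. If $c+y>13$, it follows from (i) and $y>13-c$,
or from (ii) and $y>a+b-c-9$.

Under (iii) we have $a+y<2a-b-c+9\le\frac{21}4+\frac34(b+c)$. So the new packing
satisfies \eqref{eq:L}. It also satisfies (ii), because $26>15+\frac78c$. \qed
\end{proof}

The next two statements replace \gs{L} when $c$ is small.

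\begin{lemma}\label{lem:medium}
Suppose that $c=0$ or $23b\ge144+28c$. If the current item satisfies
$13-b<y<9-c$ and $a+y\le q$, we are done.
\end{lemma}
\begin{proof}
If $a+y+\frac14b\ge21$, packing $y$ into $A$ gives \gs{U}(i). Otherwise
$y<8-\frac14b$ and $a<8+\frac34b<15$. The first bound and $y>13-b$ give $b>20/3$,
so $23b\ge144+28c$ holds also when $c=0$.

Pack $y$ into $C$. The low bins now hold more than $13$ together, so \eqref{eq:L}
holds. Furthermore,
\[
8+\tfrac74(c+y)<22+\tfrac74c-\tfrac7{16}b\le13+b<a+b,
\]
and we have \gs{L}(i). \qed
\end{proof}

\begin{goodsit}\label{gs:S}
$A$ is high, $B$ and $C$ are low, \eqref{eq:L} holds, and $23b\ge144+28c$.
\end{goodsit}
\begin{proof}
Fill $B$. By Lemma~\ref{lem:key}(iii), we may assume that the current item $y$
satisfies $a+y\le q$. If $c+y<9$, use Lemma~\ref{lem:medium}. Otherwise
$y>13-c>10$, since the hypothesis forces $c<3$. Packing $y$ into $A$ then gives
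\gs{U}(i). \qed
\end{proof}

\subsection{Good situations with three low bins}

\begin{goodsit}\label{gs:T}
$9>a\ge b\ge c>4$, $a+b-c\ge9$, and either {\rm(i)} $a-c\ge4$, or {\rm(ii)}
$c\ge5$ and $14(a+c)\ge78+15b$.
\end{goodsit}
\begin{proof}
First observe that $a+c>12$. This is clear under (i). Under (ii) we have
$a+c\ge9+2c-b\ge19-b$, and hence $29(a+c)\ge78+15\cdot19=363$.

Fill $A$ and let $z>4$ be the current item. The first two cases below require
$c<5$, so they occur only under (i).

\smallskip\noindent
{\bf Case 1:} $b+z<9$. Pack $z$ into $B$. After sorting the bins, the hypotheses
hold again with (i), and we repeat.

\smallskip\noindent
{\bf Case 2:} $b+z>13$ and $c+z<9$. Pack $z$ into $B$, obtaining
$\st{b+z}{a}{c}$. Since $z<5$, we have $b+z<14<\frac{21}4+\frac34(a+c)$. Also
$b+z+a>21>8+\frac74c$. This is \gs{L}(i).

\smallskip\noindent
{\bf Case 3:} $c+z>13$. We can choose between the packings
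\[
P=\st{b+z}{a}{c}\qquad\text{and}\qquad Q=\st{c+z}{a}{b}.
\]
The high bin of $P$ is safe because of the item $z$. So if
$a+b+z\ge21+\frac34c$, then $P$ is \gs{U}(ii). Otherwise, using $a+b-c\ge9$,
\begin{equation}\label{eq:Q}
13<c+z<21+\tfrac74c-(a+b)\le\tfrac{21}4+\tfrac34(a+b),
\end{equation}
so $Q$ satisfies \eqref{eq:L}.

Under (i), inequality \eqref{eq:Q} gives $b<8+\frac74c-a\le1+\frac34a$. Hence
$8+\frac74b<\frac{39}4+\frac{21}{16}a<13+a$, and $Q$ is \gs{L}(i).

Under (ii), $Q$ is \gs{L}(ii) or \gs{L}(iii) unless
\[
\tfrac78(a+b)-\tfrac{15}8<c+z<15+\tfrac78b-a .
\]
In that case, the upper bound and (ii) give
\[
b+z<15+\tfrac{15}8b-(a+c)\le\tfrac{21}4+\tfrac34(a+c),
\]
while the lower bound and $a+b\ge9+c$ give
\[
b+z+a>\tfrac{15}8(a+b)-\tfrac{15}8-c\ge15+\tfrac78c.
\]
Thus $P$ is \gs{L}(ii). \qed
\end{proof}

\subsection{Good situations with an empty bin}

Throughout this subsection, $C$ is empty and $A,B$ are low. We begin with large
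items; compare Good Situation~5 of~\cite{BSSV3}.

\begin{lemma}\label{lem:large}
If the current item $x$ is large and at least one of $a,b$ lies outside $(4,5)$,
we are done.
\end{lemma}
\begin{proof}
Name the bins so that $b\notin(4,5)$, and pack $x$ into $A$. Let $a'$ denote the
load of $A$ without $x$. We pack an item into $A$ whenever this keeps $a'\le13$;
meanwhile $A$ is safe. We also maintain that $C$ is empty, $B$ is low, and
\[
b\notin(4,5)\qquad\text{or}\qquad a'+b>13.
\]
Consider an item $y$ with $a'+y>13$. If it does not fit into $A$, we are done, so
assume that it fits. If $a'+y+b\ge18$, pack it into $A$. Then $A$ and $B$ hold at
least $x+18>44-x$, which is \gs{sum}. We are left with $a'+y+b<18$, and so $b<5$.

If $y<9$, then $b+y\le13$, because either $b\le4$, or $a'+b>13$ and $y<5$. Pack
$y$ into $B$ and continue. Afterwards $a'+b>13$, as required.

If $y$ is large, then $a'+b<5$, so $b\le4$ by the invariant. Pack $y$ and the
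following items into $A$ until one does not fit, and apply
Lemma~\ref{lem:threeitems}. In a partition as in that lemma, any two sets have
total size less than $26$. This is impossible, as $x+y>26$. \qed
\end{proof}

\begin{definition}
Let $f(t)=(23t+33)/28$. Two loads are \emph{close} if the smaller one exceeds the
value of $f$ at the larger one.
\end{definition}

The function $f$ is increasing, and $t>f(t)$ holds exactly when $t>6.6$. So close
loads $s,t$ satisfy $s>f(t)$, $t>f(s)$ and $s,t>6.6$.

\begin{lemma}\label{lem:jump}
Let $a\ge\max(b,5)$, and let the current item $x$ satisfy $b+x>13$. Let $H$ be the
total size of the heavy items packed before $x$. We are done if one of the
following holds:
\begin{compactenum}[\rm(i)]
\item $a$ and $b$ are not close;
\item $b\le8$ and $H\ge1+\frac43b$;
\item $b>8$, $H\ge20-a$, and $H-e\ge20-a$ for every packed heavy item $e<5$.
\end{compactenum}
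\end{lemma}
\begin{proof}
By Lemma~\ref{lem:large} we may assume $x<9$. Let $h=b+x$, so that $13<h<18$.

We first examine what happens if we pack $x$ into $B$, obtaining $\st{h}{a}{0}$,
and then fill $A$. Let $a'\ge a$ be the resulting load of $A$, and let $y>13-a'$ be
the current item.

Suppose that $y$ is large. If it fits into $B$, we get \gs{sum}, because
$h+y+a'>18+y>44-y$. If it does not, then $y>30$, and packing it into $C$ gives
\gs{diff}.

Now let $y<9$. If $h+y\le19.5+\frac12a'$, we are done by Lemma~\ref{lem:medium}.
Otherwise $h+y>15+\frac78a'$. Packing $y$ into $C$ then gives $\st{h}{y}{a'}$,
which is \gs{L}(ii) provided that $h\le\frac{21}4+\frac34(a'+y)$. If
$h+y+a'\ge33$, packing $y$ into $B$ gives \gs{sum}. As $a'\ge a$, we are done
unless $y<9$ and
\begin{equation}\label{eq:bad}
h+y>19.5+\tfrac12a,\qquad h>\tfrac{21}4+\tfrac34(a+y),\qquad h+y<33-a.
\end{equation}
Eliminating $y$ from the first two inequalities gives
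\begin{equation}\label{eq:h}
14h>159+9a.
\end{equation}

\smallskip\noindent
{\bf Case (i).} If \eqref{eq:h} fails, pack $x$ into $B$; we have just seen that
this succeeds. If \eqref{eq:h} holds, pack $x$ into $C$. We have
$b>h-9>(33+9a)/14>5$. Since $28b\le23a+33$, we also have
\[
14(x-b)=14h-28b>126-14a .
\]
So $b$ is the smallest of the three loads, and $a+x-b>9$. Finally,
\[
14(\max(a,x)+b)\ge14h>159+9a>78+15\min(a,x).
\]
This is \gs{T}(ii).

\smallskip\noindent
{\bf Cases (ii) and (iii).} Pack $x$ into $B$ and proceed as above. If we meet an
item $y<9$ satisfying \eqref{eq:bad}, pack it into $B$ too. As $h+y>22$, we have
\gs{U}(i) once we show that $B$ is now safe.

Suppose that the packed items, including $x$ and $y$, can be partitioned into three
sets each of size less than $h+y-13$. This bound is less than $x+y$, so $x$ and $y$
are in different sets. The other items in the set of $y$ have total size less than
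$h-13<b-4$. The other items in the set of $x$ have total size less than $b+y-13$.

In case (ii), both of these bounds are at most $4$. So all heavy items that
preceded $x$ are in the third set. The second inequality of \eqref{eq:bad},
together with $h<b+9$ and $a\ge b$, gives the contradiction
\[
H<h+y-13<\tfrac73h-20-a<1+\tfrac43b .
\]

In case (iii), each set has size less than $20-a<12$, by the third inequality of
\eqref{eq:bad}. By \eqref{eq:h} we have $x\ge h-a>(159-5a)/14>8$, so the set of $x$
contains no other heavy item. The set of $y$ contains at most one other heavy item,
and that item is smaller than $5$. Hence the third set has size at least $20-a$,
again a contradiction. \qed
\end{proof}

\begin{goodsit}\label{gs:R}
$C$ is empty, $9>a\ge b\ge5$, and one of the conditions {\rm(i)--(iii)} of
Lemma~\ref{lem:jump} holds for the items packed so far.
\end{goodsit}
\begin{proof}
Fill $A$. The current item $x$ is heavy, so $b+x>9$, and by our convention
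$b+x>13$. Apply Lemma~\ref{lem:jump}. \qed
\end{proof}

We can now state the two situations for which the algorithm aims.

\begin{goodsit}\label{gs:mid}
$C$ is empty, $A$ is low, and $b\in[5,6.6]$.
\end{goodsit}
\begin{proof}
Fill $A$. As in the previous proof, the current item would make either of $A,B$
high. The loads are not close, since $b\le6.6$, and the larger one is at least $5$.
Apply Lemma~\ref{lem:jump}(i) after sorting the two bins. \qed
\end{proof}

\begin{goodsit}\label{gs:small}
$C$ is empty, $A$ is low, and $b\in[1.84,4]$.
\end{goodsit}

The proof of \gs{small} uses only the statements above. It is longer, and we give
it in Section~\ref{sec:small}.

\subsection{The algorithm}

Let $W=[1.84,4]\cup[5,6.6]\cup[9,13]$. The algorithm starts with a single bin and
keeps the other two empty, so that any item with size in $W$ gives a good situation
at once. The heavy case and the narrow case to which it refers are described in
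Sections~\ref{sec:heavy} and~\ref{sec:narrow}.

\algobox{
{\bf Algorithm} \alg: For each item $v$, apply the first rule that is applicable.
\begin{compactenum}[(1)]
\item If $v$ is large, finish using Lemma~\ref{lem:large}.
\item If $v$ can be packed so that its bin gets a load in $W$, do so, and finish
using \gs{window}, \gs{mid} or \gs{small}.
\item If $a<1.84$ and $6.6<v\le7$, pack $v$ into $B$, exchange the names $A$ and
$B$, and enter the narrow case.
\item If $a+v>13$, pack $v$ into $B$, exchange the names $A$ and $B$, and enter the
heavy case.
\item Pack $v$ into $A$. If the new load is less than $5$, go on to the next item.
Otherwise, enter the heavy case if $v>7$ or $A$ contains two heavy items, and the
narrow case if not.
\end{compactenum}
}

\subsection{Analysis}

\begin{lemma}\label{lem:start}
If \alg applies rule {\rm(1)} or {\rm(2)}, it packs the whole input. When it enters
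the heavy or the narrow case, $C$ is empty and $A$ is low. In the heavy case, one
of the following holds:
\begin{compactitem}
\item[\rm(H1)] $B$ is empty, and $A$ contains an item larger than $7$ or two heavy
items;
\item[\rm(H2)] $A$ contains an item larger than $8$, $B$ contains a heavy item, and
$b<5$.
\end{compactitem}
In the narrow case, $b<1.84$ and one of the following holds:
\begin{compactitem}
\item[\rm(N1)] $A$ consists of a single item, and $6.6<a\le7$;
\item[\rm(N2)] $A$ contains a heavy item, and $6.6<a<6.84$.
\end{compactitem}
\end{lemma}
\begin{proof}
We show that the following invariant holds whenever the rules are consulted: $B$
and $C$ are empty, and either $a<1.84$, or $4<a<5$ and $A$ contains a heavy item.
It holds initially, and it justifies rules (1) and (2).

If these two rules do not apply, then $v\in[0,1.84)\cup(4,5)\cup(6.6,9)$ and
$a+v\notin W$. Rule (3) gives (N1). In rule (4) we must have $4<a<5$ and $v>8$,
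which gives (H2).

Consider rule (5). If $a+v<5$, then $a+v<1.84$ or $4<a+v<5$. In the latter case $a$
and $v$ are not both below $1.84$, so $A$ now contains a heavy item. The invariant
is preserved.

Otherwise $6.6<a+v<9$. If the heavy case is entered, we have (H1). If not, then
$v\le7$. An item in $(6.6,7]$ would have been handled by rule (2) or (3), so $v<5$.
Since $A$ does not contain two heavy items, one of $a,v$ is less than $1.84$ and the
other lies in $(4,5)$. This gives (N2). \qed
\end{proof}

To prove Theorem~\ref{thm:main}, it remains to complete the packing in the two
cases and to prove \gs{small}.

\subsection{The heavy case}\label{sec:heavy}

Here $a>7$ and $b<5$. Fill $A$ and let $u>13-a$ be the current item. If $b+u>13$,
we are done by Lemma~\ref{lem:jump}(i). Otherwise pack $u$ into $B$. If $B$ still
has load less than $5$, which can happen only in (H1), perform this step once more.

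Unless we are done, $A$ and $B$ are now low and have loads at least $5$. Let $p$ be
the larger load and $r$ the smaller one. We check that \gs{R} holds.

In (H2), both loads exceed $8$. The heavy items include one larger than $8$ and two
others. Without any one item smaller than $5$, their total size still exceeds
$12>20-p$. This is condition (iii).

In (H1), $B$ consists of one or two heavy items, so $H>7+5=12$. If $r\le8$, then
$H>1+\frac43r$, which is condition (ii). Let $r>8$, so that $20-p<12$, and leave
out at most one heavy item smaller than $5$.
\begin{compactitem}
\item If $B$ consists of one item, then this item exceeds $8$. It remains, and so
does a heavy item of $A$. Their total size exceeds $12$.
\item If each bin contains two heavy items, at least three remain. Their total size
exceeds $12$.
\item Otherwise $A$ contains an item larger than $7$, and $B$ contains two items,
each larger than $13-p$. The former and at least one of the latter remain. Their
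total size exceeds $20-p$.
\end{compactitem}
So condition (iii) holds, and the heavy case is complete.

\subsection{The narrow case}\label{sec:narrow}

Here $6.6<a\le7$ and $b<1.84$. Pack the arriving items into $B$ as long as its load
stays at most $4$. If the load reaches $1.84$, we have \gs{small}. So consider an
item $v$ with $b<1.84$ and $b+v>4$. By Lemma~\ref{lem:large} we may assume $v<9$.
Then $b+v<13$; we pack $v$ into $B$, which stays low by our convention.

Suppose that $a+v>13$. Then $v>6$, both loads are at least $5$, and the smaller one
is at most $a\le7$. In (N1) we have $H\ge a+v>13>1+\frac43a$. In (N2) we have
\[
H>4+(13-a)>10.16>10.12>1+\tfrac43a .
\]
In both cases, \gs{R} holds with condition (ii).

Otherwise $a+v<9$, so $v<2.4$, and the new load of $B$ lies in $(4,4.24)$. Part
(iii) of the following claim completes the narrow case.

\begin{clm}
Let $C$ be empty, $A$ low, and $4<b<5$. The packing is a good situation if one of
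the following holds:
\begin{compactenum}[\rm(i)]
\item $7.1\le a\le8.1$;
\item $b\le4.24$ and $a\ge8.96$;
\item $b\le4.24$ and $6.6\le a<7.1$.
\end{compactenum}
\end{clm}
\begin{proof}
Let $v$ be the current item. If $b+v>13$, we are done by Lemma~\ref{lem:jump}(i).
If $5\le b+v<9$ and the loads $a$ and $b+v$ are not close, packing $v$ into $B$
gives \gs{R}. Two kinds of items remain. Call $v$ \emph{short} if $b+v<5$; then
$v<1$. Call it \emph{critical} if $b+v<9$ and the loads $a$ and $b+v$ are close;
then
\[
f(a)<b+v<(28a-33)/23 .
\]
If $a\le8.1$, a critical item satisfies $a+v<a+(28a-33)/23-4<13$.

(i) Pack short items into $B$; this preserves (i). A critical item satisfies
$a+v>7.1+f(7.1)-5>9$, so packing it into $A$ gives \gs{window}.

(ii) Pack short items into $A$; this preserves (ii) or gives \gs{window}. A
critical item satisfies $5>v>f(8.96)-4.24>4.29$. Pack it into $C$. The loads
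satisfy $a>v>b>4$, $a-b>4$ and $a+v-b>8.96+4.29-4.24>9$. This is \gs{T}(i).

(iii) Pack short items into $A$; this preserves (iii) or gives (i). A critical item
satisfies $a+v>6.6+f(6.6)-4.24=8.96$. Packing it into $A$ gives (ii) or
\gs{window}. \qed
\end{proof}

\subsection{Proof of Good Situation~\ref{gs:small}}\label{sec:small}

Let $r\in[1.84,4]$ be the load of $B$. Fill $A$ and let $w>13-a$ be the current
item. By Lemma~\ref{lem:large} we may assume $w<9$. Then $r+w<13$, so $r+w<9$ by
our convention. It follows that both $a$ and $r+w$ exceed $4+r>5$. If they are not
close, packing $w$ into $B$ gives \gs{R}.

If they are close, pack $w$ into $C$ instead. The bins $A,B,C$ now have loads
$a,r,w$, where $w>4$ and
\begin{equation}\label{eq:arw}
a+w>13,\qquad r+w<9,\qquad 28a>23(r+w)+33 .
\end{equation}
In particular $28a>23w+75$, and so $a>w$. Fill $A$ again, which preserves these
inequalities, and let $z>13-a$ be the current item.

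\smallskip\noindent
{\bf Case 1:} $w+z<9$. Pack $z$ into $B$. We have $4<w<5<r+z<9$ and
$a-w>(13-z)-(9-z)=4$. So $w$ is the smallest load. Also $a+(r+z)-w>13+r-w>9$. This
is \gs{T}(i).

\smallskip\noindent
{\bf Case 2:} $w+z>13$ and $r+z<9$. Note that $w>4+r>5$.

Suppose first that $14(r+w+z)\ge78+15a$, and pack $z$ into $B$. The smallest load is
$w$, because
\[
r+z-w>13+r-2w>3r-5>0 .
\]
By \eqref{eq:arw},
\[
28(2w-a-r)<33w-51r-33<264-84r<112,
\]
and hence $a+(r+z)-w>13-(2w-a-r)>9$. Let $s=\max(a,r+z)$ and $t=\min(a,r+z)$. Then
$14(s+t+w)\ge78+29a\ge78+29t$, so $14(s+w)\ge78+15t$. This is \gs{T}(ii).

Suppose next that $14(r+w+z)<78+15a$. Pack $z$ into $C$, obtaining
$\st{w+z}{a}{r}$. This packing satisfies \eqref{eq:L}, since
\[
w+z<\frac{78+15a}{14}-r\le\tfrac{21}4+\tfrac34(a+r).
\]
Here the second inequality is equivalent to $9+9a\le49r$, and $49r\ge90.16$.
Moreover, $w+z>13$ gives $14r<15a-104$. Therefore $23a-28r>208-7a>144$, and we have
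\gs{S}.

\smallskip\noindent
{\bf Case 3:} $r+z>13$.

If $r+z\le\frac{21}4+\frac34(a+w)$, pack $z$ into $B$, obtaining $\st{r+z}{a}{w}$.
From $28a>23w+75$ and $w<9-r<8$ we get $13+a>8+\frac74w$. This is \gs{L}(i).

Otherwise pack $z$ into $C$, obtaining $\st{w+z}{a}{r}$. The high bin is safe
because of the item $z$, and its load satisfies
\[
w+z>\tfrac{21}4+\tfrac34a+\tfrac74w-r .
\]
If $w\le4+r$, then $z\ge(w+z)-4-r$, and
\[
(w+z)+a>\tfrac{21}4+\tfrac74(a+w)-r>28-r\ge24 .
\]
This is \gs{U}(iii). If $w>4+r$, then \eqref{eq:arw} gives $28a>125+46r$, so
\[
(w+z)+\tfrac14a>\tfrac{49}4+a+\tfrac34r>\tfrac{49}4+\frac{125+67r}{28}>21 .
\]
This is \gs{U}(i).

\smallskip
By our convention the three cases are exhaustive. This proves \gs{small}, and with
it Theorem~\ref{thm:main}. \qed

\end{document}
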